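# A short proof of the Chow–Technau theorem on the inhomogeneous Littlewood problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow and Technau proved an inhomogeneous Littlewood-type inequality that is uniform in one shift and holds almost everywhere for every measure with polynomial Fourier decay. We give a short, self-contained proof. A count of intervals handles Lebesgue measure, and one test function transfers the count to the given measure. The proof also yields the best known rate, $O(1/\log n)$, and the optimal order for the dispersion of dilated lacunary sequences.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$, write $|E|$ for the Lebesgue measure of $E$, and put $e(x)=e^{2\pi ix}$. For irrational $\alpha$ with continued fraction convergents $p_k/q_k$, let
$$\Lambda(\alpha)=\sup_{k\ge1}\frac{\log q_k}{k},\qquad \mathcal K=\{\alpha:\Lambda(\alpha)<\infty\}.$$
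The set $\mathcal K$ has full Lebesgue measure and contains the set $\mathrm{Bad}$ of badly approximable numbers.

Throughout, $\mu$ is a Borel probability measure on $[0,1]$ whose Fourier coefficients $\widehat\mu(k)=\int e(-kx)\,d\mu(x)$ satisfy
$$|\widehat\mu(k)|\le M|k|^{-\tau}\qquad(k\in\mathbb Z\setminus\{0\})\tag{1}$$
for some $M,\tau>0$. We may and do assume $\tau\le1$. The main theorem of Chow and Technau is the following.

**Theorem A** ([CT, Theorem 1.9]). *Let $\varepsilon>0$, $\alpha\in\mathcal K$ and $\gamma\in\mathbb R$. For $\mu$-almost every $\beta$, the following holds: for every $\delta\in\mathbb R$ there are infinitely many $n\in\mathbb N$ with*
$$n\,\|n\alpha-\gamma\|\,\|n\beta-\delta\|<\frac{(\log\log n)^{3+\varepsilon}}{\log n}.\tag{2}$$

### Previous work

Theorem A improved the rates of roughly $(\log n)^{-1/2}$ obtained in [HJK] and [CZ]. Following Pollington and Velani [PV], these papers restrict $n$ to a lacunary sequence $(n_t)$ on which $n\|n\alpha-\gamma\|$ is bounded. The difficulty is to show that the points $n_t\beta$ come close to *every* $\delta$ modulo 1. Four methods are known that reach the strength of Theorem A.

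* Chow and Technau [CT] bound the largest gap, or *dispersion*, of $T$ such points by $O((\log T)^{3+\varepsilon}/T)$. They estimate moments of growing order by counting solutions of lacunary Diophantine inequalities in many variables.
* Stefanescu [S1] lowered the exponent $3+\varepsilon$ to $2+\varepsilon$, and later to $2$ [S2]. The proof in [S1] thins the sequence until its terms satisfy no small linear relations. It then estimates an exponential moment of a truncated Fourier expansion, first for Lebesgue measure and then for $\mu$.
* Hauke, Shubin, Stefanescu and Zafeiropoulos [HSSZ] replaced the right side of (2) by $C/\log n$, which is the best known rate. They combine a random colouring of a binary tree with moments of exponential sums.
* Peres and Yang showed that the dispersion has order $(\log T)/T$ for Lebesgue measure [PY1], and then that it is asymptotic to $(\log T)/T$ under polynomial Fourier decay [PY2]. The latter proof uses separated blocks, pair-intersection estimates and compensated survival weights.

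### What is new

We give a new and simpler proof of the following strong form of Theorem A.

**Theorem 1.** *Let $\alpha\in\mathcal K$ and $\gamma\in\mathbb R$. For $\mu$-almost every $\beta$, the following holds: for every $\delta\in\mathbb R$ there are infinitely many $n\in\mathbb N$ with*
$$n\,\|n\alpha-\gamma\|\,\|n\beta-\delta\|<\frac{450\,\Lambda(\alpha)}{\log n}.$$

Theorem A follows because $\log\log n\to\infty$. The rate in Theorem 1 is that of [HSSZ]. Our contribution is the proof, which is contained in Sections 2 and 3 and rests on two observations.

1. The Lebesgue measure of the set of $x$ for which all $n_tx$ stay away from $\delta$ can be bounded by tracking only the number and total length of its intervals.
2. Fourier decay makes $\mu$ almost invariant under small translations. A Lebesgue bound that holds on every short interval therefore passes to $\mu$ in one step.

The proof needs no moment or correlation estimates, no analysis of linear relations among the $n_t$, no truncation of Fourier series, and no blocks or trees. Lacunarity and Fourier decay are used in separate lemmas, each a few lines long. The Three Distance Theorem, used in [CT] through [CZ], is also unnecessary. We assume only the basic properties of convergents and of absolutely convergent Fourier series.

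Section 4 recovers the dispersion theorem of [CT], with the optimal order, and the applications to Fourier dimension and to $\mathrm{Bad}$. We treat only integer sequences, as [CT] does, and we do not recover the sharp constant of [PY2].

**Sources of ideas.** The reduction to a lacunary sequence follows [PV, HJK, CZ]. We construct that sequence by the classical congruence argument for inhomogeneous approximation (compare [HW, Theorem 440]). The union bound over a grid of shifts is standard and is used in [CT]. Local averaging appears, block by block, in [PY2]. Our test function was suggested by the use of Chebyshev polynomials to approximate the OR of $b$ bits in degree $O(\sqrt b)$ [LN, NS].

## 2. The avoidance estimate

In this section $n_1,n_2,\dots$ are positive integers with $n_{t+1}\ge8n_t$. Fix $\delta\in\mathbb R$, integers $1\le a\le b$, and radii
$$\tfrac14\ge\eta_a\ge\eta_{a+1}\ge\dots\ge\eta_b>0 .$$
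Define the closed sets $U\subseteq V$ by
$$U=\{x\in\mathbb R:\|n_tx-\delta\|\ge2\eta_t\ \text{ for all }a\le t\le b\},$$
$$V=\{x\in\mathbb R:\|n_tx-\delta\|\ge\eta_t\ \text{ for all }a\le t\le b\}.$$

**Lemma 2.** *Every interval $I$ of length $1/n_a$ satisfies*
$$|I\cap V|\le3|I|\prod_{t=a}^b(1-\eta_t).$$

*Proof.* Starting from $I$, delete the sets $D_t=\{x:\|n_tx-\delta\|<\eta_t\}$ for $t=a,\dots,b$ in turn. Just before step $t$, what remains is a finite disjoint union of intervals $J$. Put
$$W_t=\sum_J\Big(|J|+\frac{8\eta_t}{n_t}\Big)\quad(a\le t\le b),\qquad W_{b+1}=|I\cap V|.$$
Since $W_a\le3|I|$, it suffices to prove that $W_{t+1}\le(1-\eta_t)W_t$.

Write $n=n_t$ and $\eta=\eta_t$, and fix one interval $J$. The set $D_t$ consists of intervals of length $2\eta/n$ whose centres are spaced $1/n$ apart. The interval $J$ contains at most $n|J|+1$ of these centres, and at least $n|J|-1$ full periods of length $1/n$. Hence $J\setminus D_t$ consists of at most $n|J|+2$ intervals, of total length at most $(1-2\eta)|J|+2\eta/n$.

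Each of these intervals contributes to $W_{t+1}$ its length plus at most $\eta/n$, because $8\eta_{t+1}/n_{t+1}\le\eta/n$ when $t<b$. Their total contribution is therefore at most
$$(1-2\eta)|J|+\frac{2\eta}n+(n|J|+2)\frac\eta n=(1-\eta)|J|+\frac{4\eta}n\le(1-\eta)\Big(|J|+\frac{8\eta}n\Big).$$
Summing over $J$ completes the proof. ∎

Let $A$ be the Banach space of functions $f(x)=\sum_{k\in\mathbb Z}c_ke(kx)$ with $\|f\|_A=\sum_k|c_k|<\infty$. Multiplying series shows that $\|fg\|_A\le\|f\|_A\|g\|_A$.

**Lemma 3.** *For real-valued $f\in A$ and $h>0$,*
$$\int f\,d\mu\le\sup_{x\in\mathbb R}\frac1h\int_x^{x+h}f(y)\,dy+2\pi Mh^\tau\|f\|_A.$$

*Proof.* For $0\le y\le h$ we have $|1-e(ky)|\le2\pi\min(1,|k|h)\le2\pi(|k|h)^\tau$. So (1) gives
$$\int\big(f(x)-f(x+y)\big)\,d\mu(x)=\sum_{k\ne0}c_k\,(1-e(ky))\,\widehat\mu(-k)\le2\pi Mh^\tau\|f\|_A.$$
Now average over $y\in[0,h]$. ∎

**Proposition 4.** *If $a\ge b^{2/3}$, then*
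$$\mu(U)\le3\exp\Big(-\sum_{t=a}^b\eta_t\Big)+O(b^{-4}),$$
*where the implied constant depends only on $M$ and $\tau$.*

*Proof.* For $0<w\le\frac12$, the tent function $\Delta_w(y)=\max(0,1-\|y\|/w)$ has the nonnegative Fourier coefficients $w\big(\frac{\sin\pi kw}{\pi kw}\big)^2$. Here and below, $(\sin u)/u$ means $1$ at $u=0$. Thus $\|\Delta_w\|_A=\Delta_w(0)=1$. Put
$$S(x)=8\sum_{t=a}^b\Delta_{2\eta_t}(n_tx-\delta),\qquad g=\frac{\sin\sqrt S}{\sqrt S}=\sum_{j\ge0}\frac{(-S)^j}{(2j+1)!}.$$
Since the $n_t$ are integers, $\|S\|_A\le8b$. Therefore
$$\|g\|_A\le\sum_{j\ge0}\frac{(8b)^j}{(2j)!}\le e^{3\sqrt b}.$$

We have $S\ge0$ everywhere, $S=0$ on $U$, and $S\ge4$ outside $V$. Hence $|g|\le1$ everywhere, $g=1$ on $U$, and $|g|\le\frac12$ outside $V$. Let $m=\lceil3\log b\rceil$, so that $4^{-m}\le b^{-4}$. Then $f=g^{2m}$ satisfies
$$\mathbf 1_U\le f\le\mathbf 1_V+b^{-4},\qquad\|f\|_A\le e^{6m\sqrt b}.$$
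Apply Lemma 3 with $h=1/n_a\le8^{1-a}$, and bound the supremum by Lemma 2. This gives
$$\mu(U)\le\int f\,d\mu\le3\prod_{t=a}^b(1-\eta_t)+b^{-4}+2\pi M\,8^{\tau(1-a)}e^{6m\sqrt b}.$$
The product is at most $\exp(-\sum_t\eta_t)$. The last term is $O(b^{-4})$, because $a\ge b^{2/3}$ while $m\sqrt b=o(b^{2/3})$. ∎

## 3. Proof of Theorem 1

**Step 1: the first factor.** For $t\ge1$, let $p/q=p_{8t}/q_{8t}$, and let $j$ be an integer nearest to $q\gamma$. Since $\gcd(p,q)=1$, there is an integer $n_t\in[q,2q)$ with $n_tp\equiv j\pmod q$. From $|\alpha-p/q|\le q^{-2}$ we get
$$\|n_t\alpha-\gamma\|\le\frac{n_t}{q^2}+\frac1{2q}\le\frac5{2q},\qquad\text{so}\qquad n_t\|n_t\alpha-\gamma\|\le5.\tag{3}$$
Since $q_{k+2}\ge2q_k$ for all $k$, we have $n_{t+1}\ge q_{8t+8}\ge16q_{8t}\ge8n_t$. So Section 2 applies to this sequence. Also $\log2\le\log q_2\le2\Lambda(\alpha)$, whence
$$\log n_t\le\log2+8t\Lambda(\alpha)\le10t\Lambda(\alpha).\tag{4}$$

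**Step 2: the second factor.** We claim that $\mu$-almost every $\beta$ has the following property:
$$\text{for every }\delta\in\mathbb R,\qquad\|n_t\beta-\delta\|<9/t\quad\text{for infinitely many }t.\tag{5}$$
For integers $N\ge4$, let
$$B_N=\bigcup_{i=1}^{N^3}\Big\{x:\ \big\|n_tx-i/N^3\big\|\ge 8/t\ \text{ for all }N^2\le t\le N^3\Big\}.$$
Apply Proposition 4 with $a=N^2$, $b=N^3$ and $\eta_t=4/t$. Since $\sum_{t=a}^b\eta_t\ge4\log N$, each of the $N^3$ sets in the union has $\mu$-measure $O(N^{-4})$. Thus $\mu(B_N)=O(1/N)$, and so
$$Z=\bigcup_{N_0\ge4}\ \bigcap_{N\ge N_0}B_N$$
is $\mu$-null.

Suppose that $\beta$ fails (5). Then some $\delta$ satisfies $\|n_t\beta-\delta\|\ge9/t$ for all large $t$. For each $N$, choose $1\le i\le N^3$ with $\|\delta-i/N^3\|\le N^{-3}$. Since $N^{-3}\le1/t$ for $t\le N^3$, the triangle inequality shows that $\beta\in B_N$ for all large $N$. Hence $\beta\in Z$, which proves the claim.

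**Step 3: conclusion.** Let $\beta\notin Z$ and $\delta\in\mathbb R$. By (3), (4) and (5), infinitely many $t$ satisfy
$$n_t\,\|n_t\alpha-\gamma\|\,\|n_t\beta-\delta\|<\frac{45}t\le\frac{450\,\Lambda(\alpha)}{\log n_t}.$$
This proves Theorem 1, and with it Theorem A. ∎

## 4. The companion results

The next theorem strengthens Theorems 1.11 and 3.1 of [CT]. Part (a) was first proved in [HSSZ], with the constant $4000(\lfloor\log10/\log r\rfloor+1)$ in place of $9d$. The order $(\log T)/T$ in part (b) is due to [PY1, PY2].

**Theorem 5.** *Let $(n_t)$ be positive integers with $n_{t+1}\ge rn_t$, where $r>1$. Choose $d\in\mathbb N$ with $r^d\ge8$. For $\mu$-almost every $\beta$, the following hold.*

*(a) For every $\delta\in\mathbb R$, we have $\|n_t\beta-\delta\|<9d/t$ for infinitely many $t$.*

*(b) For all large $T$, every gap of $\{n_t\beta\bmod1:T<t\le2T\}$ in $\mathbb R/\mathbb Z$ has length at most $15d(\log T)/T$.*

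*Proof.* Step 2 above used only that consecutive ratios are at least $8$. Applying it to the subsequence $(n_{dt})$ gives (a).

For (b), let $L$ be a large integer. Apply Proposition 4 to $(n_{dt})$ with $a=L+1$, $b=2L$ and $\eta_t=3(\log L)/L$, for each of the shifts $\delta=i/L$, $1\le i\le L$. The union of the resulting $L$ sets $U$ has $\mu$-measure $O(L^{-2})$, which is summable.

By the Borel–Cantelli lemma, $\mu$-almost every $\beta$ lies outside this union for all large $L$. Every point of $\mathbb R/\mathbb Z$ is then within $(6\log L+1)/L\le7(\log L)/L$ of some $n_{dt}\beta$ with $L<t\le2L$. Take $L=\lfloor T/d\rfloor$. The indices $dt$ lie in $(T,2T]$, and $14(\log L)/L\le15d(\log T)/T$ for large $T$. ∎

Finally, we recover Theorem 1.8, Corollary 1.10 and Theorem 1.5 of [CT], with the rate of Theorem 1.

**Corollary 6.** *Fix $\alpha\in\mathcal K$ and $\gamma\in\mathbb R$. Let $\mathcal E$ be the set of $\beta\in[0,1]$ for which the conclusion of Theorem 1 fails. Then $\mathcal E$ has Lebesgue measure zero and Fourier dimension zero, and $(\mathrm{Bad}\cap[0,1])\setminus\mathcal E$ has Hausdorff dimension $1$.*

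*Proof.* The set $\mathcal E$ is contained in the Borel set $Z$ of Section 3. This set does not depend on $\mu$, and it is null for every $\mu$ satisfying (1), including Lebesgue measure on $[0,1]$. In particular $\mathcal E$ carries no probability measure with polynomial Fourier decay, so its Fourier dimension is zero.

For the last assertion we use, as [CT] does, a theorem of Kaufman [K]. It states that for every $s\in(0,1)$ there is a probability measure $\mu$ on $\mathrm{Bad}\cap[0,1]$ that has polynomial Fourier decay and satisfies $\mu(I)=O(|I|^s)$ for all intervals $I$. This measure gives full mass to $(\mathrm{Bad}\cap[0,1])\setminus Z$. By the mass distribution principle, that set has Hausdorff dimension at least $s$. Let $s\to1$. ∎
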